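\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{hypothesis}[equation]{Hypothesis}
\newcommand{\npar}{\par\medskip\noindent\refstepcounter{equation}{\bf\theequation.}\ \ }

\newcommand{\comack}{\mathsf{M}^c_k}
\newcommand{\un}{\mathbf{1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{\bf A short proof of the Bouc--Stancu theorem\\ on cohomological Mackey functors}
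\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\footnotesize{\bf Abstract:} Let $G$ be an elementary abelian $p$-group, with $p$ odd. Bouc and Stancu found generators and relations for the algebra of self extensions of the simple cohomological Mackey functor $S_\un^G$ in characteristic $p$. We give a short self-contained proof of their theorem and of the formula for the Poincar\'e series. Its main step is a comparison of two long exact sequences.\par\medskip\noindent
{\bf Keywords:} Cohomological Mackey functor, Yoneda algebra, presentation, Poincar\'e series.\par}

\section{Introduction}

Mackey functors were introduced by Green~\cite{green} and Dress~\cite{dress} as an axiomatic setting for induction theorems. For a finite group $G$ and a field $k$, the cohomological ones form a category $\comack(G)$, which is the module category of a finite dimensional algebra (Yoshida~\cite{yoshida}, Th\'evenaz and Webb~\cite{TW}).

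Suppose that $k$ has characteristic $p>0$. In his study of the growth of projective resolutions in $\comack(G)$, Bouc~\cite{bouc} was led to the algebra
\[\Ee=\Ee_G=\Ext^*_{\comack(G)}(S_\un^G,S_\un^G),\]
where $G$ is an elementary abelian $p$-group, and $S_\un^G$ is the functor with value $k$ at the trivial subgroup and $0$ elsewhere. He gave a presentation of $\Ee$ for $p=2$. For odd $p$ he conjectured a set of generators and a formula for the Poincar\'e series, and he proved both for $p=3$. Bouc and Stancu~\cite{BS} then established the conjecture, together with the following theorem, which we prove here anew.

\begin{theorem}[{\cite[Theorem 1.2]{BS}}]\label{main}
Let $k$ be a field of odd characteristic $p$, and let $G\cong(C_p)^r$. Take a generator $\hat\tau_\varphi$ of degree $1$ for each $\varphi\in\Hom(G,\F_p)$, and a generator $\hat\gamma_X$ of degree $2$ for each subgroup $X$ of order $p$. Put $\hat s_\varphi=\sum_{X\nleq\Ker\varphi}\hat\gamma_X$. Then $\Ee$ is isomorphic to the graded $k$-algebra $\A=\A_G$ defined by these generators and the following relations:
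\begin{itemize}
\item[\rm(L1)] $\hat\tau_{\varphi+\psi}=\hat\tau_\varphi+\hat\tau_\psi$.
\item[\rm(L2)] $\hat\tau_\varphi^2=0$ and $[\hat\tau_\varphi,\hat s_\varphi]=0$ if $p\geq5$; \ $\hat\tau_\varphi^2=-\hat s_\varphi$ if $p=3$.
\item[\rm(L3)] $[\hat\tau_\varphi,\hat\gamma_X]=0$ if $X\leq\Ker\varphi$.
\item[\rm(L4)] $[\hat\gamma_X,\sum_{Y<Q,\,|Y|=p}\hat\gamma_Y]=0$ if $X<Q\leq G$ and $|Q|=p^2$.
\end{itemize}
\end{theorem}

Set $\delta=1$ if $p=3$, and $\delta=0$ otherwise. For every odd $p$, Relation (L2) then says that $\hat\tau_\varphi^2=-\delta\hat s_\varphi$ and $[\hat\tau_\varphi,\hat s_\varphi]=0$. Choosing a basis $\varphi_1,\dots,\varphi_r$ of $\Hom(G,\F_p)$ gives a second form of the theorem.

\begin{corollary}[{cf.\ \cite[Theorem 1.3]{BS}}]\label{basis}
The algebra $\Ee$ is presented by generators $\hat\tau_1,\dots,\hat\tau_r$ of degree $1$ and $\hat\gamma_X$ of degree $2$, subject to {\rm(L4)} and to
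\begin{itemize}
\item[\rm(R1)] $\hat\tau_i^2=-\delta\hat s_{\varphi_i}$,
\item[\rm(R2)] $\hat\tau_i\hat\tau_j+\hat\tau_j\hat\tau_i=\delta(\hat s_{\varphi_i}+\hat s_{\varphi_j}-\hat s_{\varphi_i+\varphi_j})$ for $i<j$,
\item[\rm(R3)] $[\hat\tau_i,\hat s_{\varphi_i}]=0$,
\item[\rm(R4)] $[\varphi_j(g)\hat\tau_i-\varphi_i(g)\hat\tau_j,\hat\gamma_{\langle g\rangle}]=0$ for $i<j$ and $1\neq g\in G$.
\end{itemize}
\end{corollary}

Our references to~\cite{BS} are to its arXiv version. There the right side of (R2) has the opposite sign when $p=3$; the sign above is forced by (L1) and (L2). We also recover Bouc's conjecture.

\begin{corollary}[{\cite[Proposition 1.4]{BS}}]\label{series}
The classes $\tau_\varphi$ and $\gamma_X$ defined in~\ref{classes} generate $\Ee$, and
\[\sum_{n\geq0}(\dim_k\Ee^n)\,t^n=\prod_{i=0}^{r-1}\frac{1}{1-t-(p^i-1)t^2}\,.\]
\end{corollary}

Like~\cite{bouc} and~\cite{BS}, we argue by induction on $r$, using Bouc's long exact sequence for the restriction to a subgroup of index $p$. This sequence involves the groups $\Ext^*(L,S)$, where $S=S_\un^G$ and $L$ is a uniserial functor of length $p-2$. For $p=3$ one has $L=S$, and the difficulty is to control these groups for $p\geq5$. The proof in~\cite{BS} has three main parts. A new inflation functor shows that restriction is surjective. The groups $\Ext^*(L,S)$ are then determined by a simultaneous induction on the rank, the degree and the length of a uniserial functor. Finally, words in $\A$ are reduced to a normal form.

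We need none of these three constructions. Restriction is surjective by the induction hypothesis. To handle $L$, we use two short exact sequences with the same middle term,
\[0\to L\to M\to S\to0\qquad\text{and}\qquad0\to S\to M\to L\to0.\]
Surjectivity of restriction makes the connecting maps of the first one injective, and this forces those of the second one to be injective too. The groups $\Ext^*(L,S)$ can be read off at once, for all odd $p$. The result is precise enough to compare $\A$ and $\Ee$ degree by degree, without a basis of either algebra.

These two arguments, in Sections~\ref{kernel} and~\ref{presentation}, are the contribution of this paper. The objects they use are known. The functor $L$, the long exact sequence, Lemma~\ref{layers} and Relation (L4) are due to Bouc \cite[8.7, 10.1, 10.3, 12.2, 12.9]{bouc}, and Lemma~\ref{vanishing} is a case of his adjunction between the functors $\imath$ and $\rho$. The two sequences above, the formula for their product, and Relations (L1)--(L3) are in~\cite[Section 4]{BS}, and the injectivity of the first connecting map is noted in~\cite[Section 5]{BS}. We prove all these facts again, so that only the general properties of Mackey functors listed in~\ref{standard} are assumed.

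Section~\ref{extensions} introduces the functors and extensions that we use. Section~\ref{relations} checks that the relations hold in $\Ee$. Section~\ref{kernel} describes the kernel of restriction, and Section~\ref{presentation} deduces the theorem and its corollaries. An Appendix contains the one lemma on Yoneda products that is needed.

\section{Some functors and their extensions}\label{extensions}

\begin{hypothesis}
Throughout, $k$ is a field of odd characteristic $p$ and $G\cong(C_p)^r$. The letters $X,Y,Z$ always denote subgroups of order $p$ of $G$.
\end{hypothesis}

\npar\label{standard}
As $G$ is abelian, an object $F$ of $\comack(G)$ consists of a $k(G/K)$-module $F(K)$ for each $K\leq G$, and of $kG$-linear restrictions $r_K^N:F(N)\to F(K)$ and transfers $t_K^N:F(K)\to F(N)$ for $K\leq N$. Both families of maps are transitive, they are identities for $K=N$, and for $K,K'\leq N$ they satisfy
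\[t_K^Nr_K^N=|N:K|\,\Id,\qquad r_K^Nt_{K'}^N=\sum_{g\in N/KK'}g\,t_{K\cap K'}^K\,r_{K\cap K'}^{K'}.\]
We use two standard facts (see~\cite{TW} or~\cite[Section 3]{bouc}).
\begin{itemize}
\item[(a)] Let $P_K$ be the fixed point functor $N\mapsto k(G/K)^N$, whose restrictions are the inclusions. Then $\Hom(P_K,F)\cong F(K)$, naturally in $F$. In particular $P_K$ is projective.
\item[(b)] For $H\leq G$, the functors $\Ind_H^G$ and $\Res_H^G$ are exact, and the first is left adjoint to the second. Hence $\Ext^*(\Ind_H^G\Res_H^GF,F)\cong\Ext^*(\Res_H^GF,\Res_H^GF)$. Under this isomorphism, the map on $\Ext^*(F,F)$ induced by the counit $\Ind_H^G\Res_H^GF\to F$ is restriction.
\end{itemize}

\npar\label{recipe}
Suppose given $k(G/K)$-modules $F(K)$ which are killed by $(g-1)^{p-1}$ for all $g\in G$. If $KK'\neq N$, the sum of the elements of a complement of $KK'$ in $N$ is a multiple of some $1+g+\dots+g^{p-1}=(g-1)^{p-1}$. So the two displayed axioms reduce to the following, for \emph{proper} subgroups $K,K'$ of $N$:
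\begin{equation}\label{axioms}
t_K^Nr_K^N=0,\qquad r_K^Nt_{K'}^N=\begin{cases}t_{K\cap K'}^K\,r_{K\cap K'}^{K'}&\text{if }KK'=N,\\0&\text{otherwise.}\end{cases}
\end{equation}
Every map in (\ref{axioms}) goes between the values at two distinct subgroups. Hence any transitive family of restrictions, with zero transfers, defines a cohomological Mackey functor. The same holds with restrictions and transfers exchanged. When we define a functor, all values, and all maps between distinct subgroups, are zero unless mentioned.

\npar\label{classes}
Let $S_K$ be the functor with value $k$ at $K$, and put $S=S_\un$. If the $kG$-module $V$ is killed by all $(g-1)^{p-1}$, let $\widehat V$ be the functor with value $V$ at $\un$. The construction $V\mapsto\widehat V$ is exact.

For $\varphi\in\Hom(G,\F_p)$, let $U_\varphi=k^2$ with the action $g(a,b)=(a+\varphi(g)b,b)$. Then $\widehat{U_\varphi}$ is an extension of $S$ by $S$, whose class is denoted by $\tau_\varphi\in\Ee^1$.

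Let $K$ have index $p$ in $N$. The functor with value $k$ at $K$ and $N$, and with $r_K^N=\Id$, defines a class $\alpha_{K,N}\in\Ext^1(S_N,S_K)$. Taking $t_K^N=\Id$ instead gives $\beta_{K,N}\in\Ext^1(S_K,S_N)$. When $K=\un$ and $N=X$, we call these functors $A_X$ and $B_X$, and their classes $\alpha_X$ and $\beta_X$. Yoneda products are written as compositions, and we set
\[\gamma_X=\alpha_X\beta_X\in\Ee^2,\qquad s_\varphi=\sum_{X\nleq\Ker\varphi}\gamma_X.\]
It is clear from the definitions that the algebra homomorphism $\Res_H^G:\Ee\to\Ee_H$ sends $\tau_\varphi$ to $\tau_{\varphi|_H}$, and sends $\gamma_X$ to $\gamma_X$ if $X\leq H$ and to $0$ otherwise.

For a functor $F$, put $E^n(F)=\Ext^n(F,S)$, which is $0$ for $n<0$. Then $E(F)=\bigoplus_nE^n(F)$ is a left $\Ee$-module. In the long exact sequence obtained by applying $E$ to a short exact sequence, the connecting map is, up to sign, right multiplication by the class of that sequence.

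\begin{lemma}\label{vanishing}
One has $E(A_X)=0$. Hence $c\mapsto c\,\alpha_X$ is a bijection $\Ee^{n-1}\to E^n(S_X)$ for all $n$.
\end{lemma}
\begin{proof}
Consider the functors $F$ such that $r_K^{KX}$ is bijective for every $K\leq G$. This class contains $A_X$ and all $P_N$ with $N\geq X$, and it is closed under direct sums and kernels. Each of its members is generated by its values at the subgroups $N\geq X$, so it is a quotient of a direct sum of such $P_N$. Therefore $A_X$ has a resolution by direct sums of such $P_N$. Since $\Hom(P_N,S)=S(N)=0$, we get $E(A_X)=0$. The second assertion follows by applying $E$ to $0\to S\to A_X\to S_X\to0$.
\end{proof}

\npar\label{uv}
Fix $\varphi\neq0$, with kernel $H$. Identify $k(G/H)$ with $k[x]/(x^p)$ by sending $gH$ to $(1+x)^{\varphi(g)}$. The sum of the elements of $G/H$ becomes $x^{p-1}$. Let $M$ and $L$ be the functors $\widehat V$ for $V=k[x]/(x^{p-1})$ and $V=k[x]/(x^{p-2})$, respectively. Let $u$ and $v$ be the classes of the exact sequences
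\[u:\ 0\to L\xrightarrow{\ x\ }M\xrightarrow{\ \varepsilon\ }S\to0,\qquad
v:\ 0\to S\xrightarrow{\ i\ }M\xrightarrow{\ q\ }L\to0,\]
where $i(1)=x^{p-2}$, and $\varepsilon$, $q$ are the projections. If $\pi:L\to S$ is the projection, then
\begin{equation}\label{easy}
\varepsilon i=0,\qquad\varepsilon=\pi q,\qquad\pi u=\tau_\varphi.
\end{equation}
The last equality holds because the pushout of $u$ along $\pi$ is given by $k[x]/(x^2)=U_\varphi$.

\npar\label{induced}
Let $I=\Ind_H^G\Res_H^GS$. Its value $I(K)=\bigoplus_{G/HK}S(H\cap K)$ vanishes unless $H\cap K=\un$. Explicitly,
\[I(\un)=k[x]/(x^p),\qquad I(X)=k\quad\text{for }X\nleq H,\]
where $t_\un^X$ is the augmentation and $r_\un^X(1)=x^{p-1}$. The counit $I\to S$ is the augmentation of $I(\un)$; let $R$ be its kernel. We view $S$ as a subfunctor of $R$ by $1\mapsto x^{p-1}$. In $R/S$ all the maps $t_\un^X$ and $r_\un^X$ vanish, so
\[R/S=L\oplus\bigoplus_{X\nleq H}S_X,\]
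where $L(\un)$ is identified with $(x)/(x^{p-1})$ by $1\mapsto x$.

\begin{lemma}\label{product}
The class of $0\to S\to R\to R/S\to0$ has components $v$ and $\alpha_X$. The class of $0\to R/S\to I/S\to S\to0$ has components $u$ and $\beta_X$. Consequently $vu=-s_\varphi$.
\end{lemma}
\begin{proof}
The preimage of $S_X$ in $R$ is $A_X$. The preimage of $L$ is $\widehat{(x)}$, and the isomorphism $M\to\widehat{(x)}$ given by $1\mapsto x$ identifies this extension with $v$. The quotient of $I/S$ by all the summands of $R/S$ except $L$ is $M$, which gives $u$. Its quotient by all the summands except $S_X$ is $B_X$. Lemma~\ref{layers}, applied to $S\subset R\subset I$, now gives $vu+\sum_{X\nleq H}\alpha_X\beta_X=0$.
\end{proof}

\section{Relations in $\Ee$}\label{relations}

\begin{proposition}\label{theta}
The classes $\tau_\varphi$ and $\gamma_X$ satisfy {\rm(L1)--(L4)}. Hence there is a homomorphism of graded algebras $\Theta=\Theta_G:\A\to\Ee$ with $\Theta(\hat\tau_\varphi)=\tau_\varphi$ and $\Theta(\hat\gamma_X)=\gamma_X$.
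\end{proposition}
\begin{proof}
(L1) Let $G$ act on $k^3$ by $g(a,b,c)=(a+\varphi(g)c,b+\psi(g)c,c)$. This gives a class in $\Ext^1(S,S\oplus S)$ with components $\tau_\varphi$ and $\tau_\psi$. Its pushout along the sum map is given by $U_{\varphi+\psi}$.

\medskip
(L2) We may assume $\varphi\neq0$. If $p=3$, then $u=v=\tau_\varphi$, and Lemma~\ref{product} is the required relation. Let $p\geq5$, and put $\Lambda=k[x]/(x^{p-1})$. In the free resolution
\[\cdots\to\Lambda\xrightarrow{\ x\ }\Lambda\xrightarrow{x^{p-2}}\Lambda\xrightarrow{\ x\ }\Lambda\to k\to0,\]
the augmentations in degrees $1$ and $2$ define classes $\xi,\zeta\in\Ext^*_\Lambda(k,k)$. They lift to the chain maps $(1,x^{p-3},1,x^{p-3},\dots)$ and $(1,1,\dots)$, so $\xi^2=0$ and $\xi\zeta=\zeta\xi$. The exact functor $V\mapsto\widehat V$ induces an algebra homomorphism $\Ext_\Lambda^*(k,k)\to\Ee$, which sends $\xi$ to $\tau_\varphi$ and $\zeta$ to $vu=-s_\varphi$. This gives (L2).

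\medskip
(L3) If $X\leq\Ker\varphi$, the functor with value $U_\varphi$ at $X$ defines a class $\tau'\in\Ext^1(S_X,S_X)$. Consider the two functors with value $U_\varphi$ at both $\un$ and $X$, and with the maps shown below. We list their layers from bottom to top, and the relation given by Lemma~\ref{layers}.
\[\begin{array}{lll}
r_\un^X=\Id:\quad&S,\ \ S\oplus S_X,\ \ S_X,\qquad&\tau_\varphi\alpha_X+\alpha_X\tau'=0;\\[3pt]
t_\un^X=\Id:&S_X,\ \ S_X\oplus S,\ \ S,&\tau'\beta_X+\beta_X\tau_\varphi=0.
\end{array}\]
Thus $\tau_\varphi\gamma_X=-\alpha_X\tau'\beta_X=\gamma_X\tau_\varphi$.

\medskip
(L4) Let $|Q|=p^2$. For $Z<Q$, put $a_Z=\alpha_Z\alpha_{Z,Q}$ and $b_Z=\beta_{Z,Q}\beta_Z$. Take the value $k$ at every subgroup of $Q$, and let either all the restrictions or all the transfers between these subgroups be identities. Lemma~\ref{layers} gives
\[\begin{array}{lll}
\text{restrictions:}\quad&S,\ \ \bigoplus_{Z<Q}S_Z,\ \ S_Q,\qquad&\sum_{Z<Q}a_Z=0;\\[3pt]
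\text{transfers:}&S_Q,\ \ \bigoplus_{Z<Q}S_Z,\ \ S,&\sum_{Z<Q}b_Z=0.
\end{array}\]
For distinct $X,Y<Q$, take the value $k$ at $\un,X,Y,Q$, with $r_\un^Y=r_X^Q=t_\un^X=t_Y^Q=\Id$. The only composites of two of these four maps are $r_X^Qt_Y^Q$ and $t_\un^Xr_\un^Y$, and they are equal. So transitivity and (\ref{axioms}) hold. The resulting functor has layers $S_X$, $S\oplus S_Q$, $S_Y$, whence
\[\beta_X\alpha_Y+\alpha_{X,Q}\beta_{Y,Q}=0.\]
Multiplying by $\alpha_X$ on the left and $\beta_Y$ on the right gives $\gamma_X\gamma_Y=-a_Xb_Y$ whenever $X\neq Y$. Summing over the subgroups $Y<Q$ other than $X$, we obtain
\[\sum_{Y\neq X}\gamma_X\gamma_Y=a_Xb_X=\sum_{Y\neq X}\gamma_Y\gamma_X.\qedhere\]
\end{proof}

\section{The kernel of restriction}\label{kernel}

\npar\label{setting}
Keep the notation of~\ref{uv} and~\ref{induced}, and write $\tau=\tau_\varphi$ and $s=s_\varphi$. Choose $Y\nleq H$, and let $\X$ be the set of the $p^{r-1}-1$ other subgroups $X\nleq H$. Put
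\[J=\Ker(\Res_H^G:\Ee\to\Ee_H),\qquad D=\Ee\tau+\Ee s.\]

\begin{proposition}\label{key}
Assume that $\Res_H^G:\Ee\to\Ee_H$ is surjective. Then:
\begin{enumerate}
\item $J=D\oplus\bigoplus_{X\in\X}\Ee\gamma_X$.
\item Right multiplication by $s$, or by $\gamma_X$ with $X\in\X$, is injective on $\Ee$.
\item If $a\in\Ee$ and $a\tau\in\Ee s$, then $a\in D$.
\item $\dim_kD^{n+1}=\dim_k\Ee^n$ for all $n$.
\end{enumerate}
\end{proposition}
\begin{proof}
{\bf First step.} The preimage of $S_Y$ in $R$ is $A_Y$, so there is an exact sequence
\[0\to L\oplus\bigoplus_{X\in\X}S_X\to I/A_Y\to S\to0.\]
By Lemma~\ref{product}, its class has components $u$ and $\beta_X$. Lemma~\ref{vanishing} and~\ref{standard}(b) give $E(I/A_Y)\cong E(I)\cong\Ee_H$, and identify the map $\Ee\to E(I/A_Y)$ with restriction. As this map is surjective, the connecting map is injective, with image $J$. In view of the description of $E(S_X)$ in Lemma~\ref{vanishing}, this means that
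\begin{equation}\label{bijection}
E(L)\oplus\bigoplus_{X\in\X}\Ee\longrightarrow J,\qquad\big(y,(c_X)\big)\longmapsto yu+\sum_{X\in\X}c_X\gamma_X,
\end{equation}
is bijective.

\medskip
{\bf Second step.} In particular $y\mapsto yu$ is injective on $E(L)$. So the long exact sequence of $u$ breaks up into short exact sequences
\begin{equation}\label{first}
0\to E^{n-1}(L)\xrightarrow{\ \cdot u\ }\Ee^n\xrightarrow{\ \cdot\varepsilon\ }E^n(M)\to0.
\end{equation}
Thus $E(M)=\Ee\varepsilon$. Since $\varepsilon i=0$, the map $E(M)\to\Ee$ induced by $i$ is zero. So the long exact sequence of $v$ breaks up as well:
\begin{equation}\label{second}
0\to\Ee^{n-1}\xrightarrow{\ \cdot v\ }E^n(L)\xrightarrow{\ \cdot q\ }E^n(M)\to0.
\end{equation}

\medskip
{\bf Third step.} Recall that $\varepsilon=\pi q$, $\pi u=\tau$ and $vu=-s$. As $E(M)=\Ee\pi q$, Sequence (\ref{second}) shows that $E(L)=\Ee\pi+\Ee v$. Hence $E(L)u=D$, and Assertion~1 follows from (\ref{bijection}).

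Assertion~2 holds for $\gamma_X$ by (\ref{bijection}), and for $s=-vu$ by (\ref{first}) and (\ref{second}).

If $a\tau=bs$, then $(a\pi+bv)u=0$, so $a\pi+bv=0$. Multiplying by $q$ gives $a\varepsilon=0$. By (\ref{first}), $a\in E(L)u=D$, which is Assertion~3.

Finally, put $e_n=\dim_k\Ee^n$ and $l_n=\dim_kE^n(L)=\dim_kD^{n+1}$. These numbers are finite, and (\ref{first}) and (\ref{second}) give
\[e_n-l_{n-1}=\dim_kE^n(M)=l_n-e_{n-1}.\]
Since $e_{-1}=l_{-1}=0$, it follows that $l_n=e_n$ for all $n$.
\end{proof}

\section{The presentation of $\Ee$}\label{presentation}

In the situation of~\ref{setting}, write $\hat\tau=\hat\tau_\varphi$ and $\hat s=\hat s_\varphi$, and consider the left ideal
\[\hat J=\A\hat\tau+\sum_{X\nleq H}\A\hat\gamma_X=\A\hat\tau+\A\hat s+\sum_{X\in\X}\A\hat\gamma_X.\]

\begin{lemma}\label{ideal}
The ideal $\hat J$ is two-sided. There is a surjective algebra homomorphism $\A_H\to\A/\hat J$ which sends $\hat\tau_{\psi|_H}$ to the class of $\hat\tau_\psi$, for $\psi\in\Hom(G,\F_p)$, and $\hat\gamma_Z$ to the class of $\hat\gamma_Z$, for $Z\leq H$.
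\end{lemma}
\begin{proof}
It suffices to show that $\hat J$ contains the four products below, where $X\nleq H$, $Z\leq H$ and $\psi\in\Hom(G,\F_p)$.
\begin{itemize}
\item $\hat\tau\hat\gamma_Z=\hat\gamma_Z\hat\tau$, by (L3).
\item $\hat\tau\hat\tau_\psi=-\hat\tau_\psi\hat\tau+\delta(\hat s_\varphi+\hat s_\psi-\hat s_{\varphi+\psi})$, by (L1) and (L2). The bracket lies in $\hat J$: the terms indexed by subgroups of $H$ cancel, because $\varphi$ vanishes on $H$.
\item $\hat\gamma_X\hat\tau_\psi=\hat\tau_{\psi-c\varphi}\hat\gamma_X+c\,\hat\gamma_X\hat\tau$, by (L1) and (L3), where $c\in\F_p$ is chosen so that $\psi-c\varphi$ vanishes on $X$.
\item $\hat\gamma_X\hat\gamma_Z=(\hat\gamma_Z+w)\hat\gamma_X-\hat\gamma_Xw$, by (L4), where $w$ is the sum of the $\hat\gamma_{X'}$ over the subgroups $X'\neq Z$ of order $p$ of $XZ$. Here $w\in\hat J$, since $XZ\cap H=Z$.
\end{itemize}
Modulo $\hat J$, the element $\hat\tau_\psi$ depends only on $\psi|_H$, and $\hat\gamma_X$ vanishes for $X\nleq H$. So the classes in the statement generate $\A/\hat J$, and Relations (L1)--(L4) for $G$ imply that they satisfy the relations for $H$.
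\end{proof}

Relations (L4) are those of Kohno's holonomy Lie algebra~\cite{kohno}, written for the lattice of subgroups of $G$ (see~\cite{GL} for geometric lattices). The last of the four computations is a familiar one in the study of supersolvable arrangements.

\begin{proof}[Proof of Theorem~\ref{main}]
We show that $\Theta_G$ is bijective, by induction on $r$. For $r=0$ both algebras are $k$. Let $r>0$, and choose $\varphi$, $H$, $Y$ as above. By~\ref{classes} we have $\Theta(\hat J)\subseteq J$, and the composite
\[\A_H\longrightarrow\A/\hat J\xrightarrow{\ \Theta\ }\Ee/J\xrightarrow{\ \Res_H^G\ }\Ee_H\]
is $\Theta_H$, which is bijective. The first map is surjective and the last is injective, so all three are bijective. In particular restriction is surjective, and Proposition~\ref{key} applies.

Suppose now that $\Theta$ is bijective in degrees less than $n$, which is vacuous for $n=0$. To obtain degree $n$, it is enough to show that $\Theta:\hat J^n\to J^n$ is bijective. It is surjective by Assertion~1 of Proposition~\ref{key}. Let
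\[z=a\hat\tau+b\hat s+\sum_{X\in\X}c_X\hat\gamma_X\qquad(a\in\A^{n-1},\ \ b,c_X\in\A^{n-2})\]
be in its kernel. Assertions~1 and~2 give $\Theta(a)\tau+\Theta(b)s=0$ and $\Theta(c_X)=0$, so $c_X=0$. By Assertion~3, $\Theta(a)\in\Ee\tau+\Ee s$. As $\Theta$ is bijective in degrees less than $n$, we can write $a=a'\hat\tau+a''\hat s$. Then (L2) gives
\[z=b'\hat s,\qquad\text{where }b'=b-\delta a'+a''\hat\tau\in\A^{n-2}.\]
Now $\Theta(b')s=0$, so $\Theta(b')=0$ by Assertion~2. Hence $b'=0$ and $z=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{basis}]
Relation (L1) expresses $\hat\tau_\varphi$ linearly in terms of the $\hat\tau_i=\hat\tau_{\varphi_i}$. For $g\neq1$, the forms $\varphi_j(g)\varphi_i-\varphi_i(g)\varphi_j$ span the annihilator of $g$, so (L3) is equivalent to (R4). Given (L3), the commutator $[\hat\tau_\varphi,\hat s_\varphi]$ equals $[\hat\tau_\varphi,\sum_{X\leq G}\hat\gamma_X]$, which is linear in $\varphi$. So it vanishes for all $\varphi$ if and only if (R3) holds.

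If $p=3$, then $\hat s_\varphi=\sum_X\varphi(g_X)^2\hat\gamma_X$, where $g_X$ generates $X$. Thus, for every odd $p$, the map $\varphi\mapsto\hat\tau_\varphi^2+\delta\hat s_\varphi$ is a quadratic form. It vanishes if and only if it vanishes at all $\varphi_i$ and $\varphi_i+\varphi_j$, and these conditions are (R1) and (R2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{series}]
The first assertion is the surjectivity of $\Theta$. For $r>0$, Proposition~\ref{key} and the surjectivity of restriction give
\[\dim_k\Ee^n=\dim_k\Ee_H^n+\dim_k\Ee^{n-1}+(p^{r-1}-1)\dim_k\Ee^{n-2}.\]
So the Poincar\'e series of $\Ee$ is that of $\Ee_H$ divided by $1-t-(p^{r-1}-1)t^2$, and the formula follows by induction.
\end{proof}

\appendix
\section{Objects with three layers}

Let $F'\subseteq F''\subseteq F$ be objects of an abelian category. We call $F'$, $F''/F'$ and $F/F''$ the \emph{layers} of $F$. The following classical fact is used in the same way in~\cite[Lemma 12.2]{bouc}.

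\begin{lemma}\label{layers}
Suppose that $F''/F'=N_1\oplus\dots\oplus N_m$. Let $a_j\in\Ext^1(N_j,F')$ be the components of the class $a$ of the extension $F''$, and let $b_j\in\Ext^1(F/F'',N_j)$ be the components of the class $b$ of the extension $F/F'$. Then $\sum_ja_jb_j=0$.
\end{lemma}
\begin{proof}
Let $f:F''\to F''/F'$ be the projection, and let $c$ be the class of $0\to F''\to F\to F/F''\to0$. Then $b=fc$ and $af=0$. Hence $\sum_ja_jb_j=ab=afc=0$.
\end{proof}

\end{document}
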